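\documentclass[a4paper,11pt]{amsart}
\usepackage[a4paper]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amssymb,mathtools,enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theoremintro}{Theorem}
\newtheorem{corollaryintro}[theoremintro]{Corollary}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\bbN}{\mathbb{N}}
\newcommand{\eps}{\varepsilon}
\newcommand{\asdim}{\operatorname{asdim}_B}

\title[Medians and Hyperfiniteness of Treeable Relations]{Medians and Hyperfiniteness of Treeable Equivalence Relations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Naryshkin and Vaccaro that a countable Borel equivalence relation which is treeable and hyper-u-amenable is hyperfinite. We replace each almost invariant measure on a tree by a median. Seen from any vertex, the medians of all nearby vertices lie on two geodesics, and one application of the Chv\'atal--Lov\'asz lemma on quasi-kernels turns this into a bound on Borel asymptotic dimension. The applications to virtually free groups, amenable groups and Borel bounded relations are recovered as well.
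\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Every hyperfinite Borel equivalence relation is amenable, and a central question about countable Borel equivalence relations is whether the two properties coincide. By the Connes--Feldman--Weiss theorem \cite{CFW}, an amenable relation is \emph{measure-hyperfinite}: for each Borel probability measure, it is hyperfinite on a conull Borel set. The difficulty is to do without the null set. Jackson, Kechris and Louveau \cite[\S 6.4]{JKL} singled out the case of \emph{treeable} relations, whose classes are the components of an acyclic Borel graph. In that case Naryshkin and Vaccaro obtained the following result.

\begin{theoremintro}[\cite{NV}]\label{thm:free}
The orbit equivalence relation of a free continuous action of a countable virtually free group on a $\sigma$-compact Polish space is hyperfinite as soon as it is measure-hyperfinite.
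\end{theoremintro}

They derive it from their main theorem, which concerns a uniform version of amenability that they call \emph{hyper-u-amenability} (Definition \ref{def:ua}).

\begin{theoremintro}[\cite{NV}]\label{thm:main}
Every treeable, hyper-u-amenable countable Borel equivalence relation is hyperfinite.
\end{theoremintro}

Two further consequences are drawn in \cite{NV}. The first is the treeable case of Weiss's question \cite{Weiss} on actions of amenable groups.

\begin{corollaryintro}[\cite{NV}]\label{cor:intro}
A treeable countable Borel equivalence relation is hyperfinite if it is induced by a Borel action of a countable amenable group, or if it is amenable and Borel bounded.
\end{corollaryintro}

The purpose of this paper is to give a simpler proof of Theorem \ref{thm:main}. The proof in \cite{NV} orients those edges of the tree that split an almost invariant measure unevenly. The remaining edges form paths, which are cut at a sparse set of edges, with a separate construction for finite, one-ended and two-ended paths. The pieces are then oriented compatibly with the first orientation, and the cuts are shown to be sparse in the whole tree. The argument ends with two results of Conley, Jackson, Marks, Seward and Tucker-Drob \cite[Corollary 8.3 and Theorem 7.3]{CJMST}, on the Borel asymptotic dimension of bounded-to-one functions and on increasing unions.

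Our proof treats all vertices in the same way. Let $m(v)$ be a median of the measure attached to the vertex $v$. At scale $r$, draw an arrow $u\to v$ if $v$ is within distance $r$ of $u$ and lies on the geodesic from $u$ to $m(v)$. Choose a Borel \emph{quasi-kernel}, that is, an independent set which every vertex reaches along at most two arrows. Now move each vertex $r$ steps towards its median, and then along arrows into the quasi-kernel. The resulting map takes at most $16$ values on every ball of radius $r$ (Proposition \ref{prop:main}). Composing such maps proves the theorem. We use no result of \cite{NV} and neither of the two results of \cite{CJMST} just mentioned. The only outside input is the three standard facts listed in \S\ref{ss:borel}.

Several ingredients have precursors. Lemma \ref{lem:median} rests on the fact that three disjoint half-trees cannot each carry more than a third of a measure. This fact also drives the proof in \cite{NV}, and before that the selection of at most two ends in \cite{Adams} and \cite[\S 3.6]{JKL}. Medians of trees go back to Jordan \cite{Jordan}. Quasi-kernels are due to Chv\'atal and Lov\'asz \cite{CL}, and their Borel version is a theorem of Wang \cite{Wang}. For graphs generated by one function, sets of this kind are already known to govern Borel asymptotic dimension \cite{CJMST,GH}. The final composition of maps follows \cite[\S 7]{CJMST}. What is new here is the directed graph defined from the medians, and the count in Proposition \ref{prop:main}, which together replace Section 4 of \cite{NV} and the proof of Theorem 5.2 there.

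\subsection*{Summary}
Section \ref{sec:prelim} fixes notation. Section \ref{sec:ua} recalls hyper-u-amenability and the examples needed for the applications. Section \ref{sec:medians} contains two lemmas and the main criterion. In Section \ref{sec:asdim} we deduce the dimension bound of \cite{NV} and the three statements above. The proof of Theorem \ref{thm:main} consists of Section \ref{sec:medians} and Theorem \ref{thm:hyperfinite}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Borel equivalence relations and Borel graphs}\label{ss:borel}
Throughout, $X$ is a standard Borel space and $\Delta$ is the diagonal of $X^2$. A Borel equivalence relation on $X$ is \emph{hyperfinite} if it is an increasing union of Borel equivalence relations with finite classes. A \emph{Borel graph} is a symmetric Borel set $G\subseteq X^2\setminus\Delta$, and all our graphs have countable components. We write $\rho_G$ for the path metric, which is $\infty$ between different components, $B_G(x,r)$ for its closed balls, and $E_G$ for the relation of lying in the same component. A \emph{treeing} of $E$ is an acyclic Borel graph $T$ with $E_T=E$.

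We use the following facts.
\begin{enumerate}[label=(F\arabic*)]
\item\label{F:FM} Every countable Borel equivalence relation is the orbit equivalence relation of a Borel action of a countable group $\{g_0,g_1,\dots\}$ \cite{FM}.
\item\label{F:KST} The vertex set of a Borel graph of bounded degree can be partitioned into finitely many Borel sets, none of which contains an edge \cite[Proposition 4.6]{KST}.
\item\label{F:JKL} If $F\subseteq E$ are countable Borel equivalence relations, $F$ is hyperfinite, and each $E$-class contains finitely many $F$-classes, then $E$ is hyperfinite \cite[Proposition 1.3(vii)]{JKL}.
\end{enumerate}
By \ref{F:FM}, quantifying over the class of $x$, summing over it, and picking the first point $g_ix$ with a given Borel property all preserve Borelness. Every set and map below is built by these operations, and so is Borel.

\subsection{Geodesics}
Let $T$ be an acyclic graph. For $u,v$ in one component, $[u,v]$ denotes the vertex set of the geodesic from $u$ to $v$. If $x$ is a third vertex of that component, this geodesic runs along $[u,x]$ until it meets $[x,v]$, and stays in $[x,v]$ from then on. In particular,
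\begin{equation}\label{eq:tripod}
[u,v]\subseteq[u,x]\cup[x,v].
\end{equation}
If $G\subseteq T$ is a subgraph and $y\in B_G(x,r)$, then $[x,y]$ is a path in $G$ and is contained in $B_G(x,r)$. The \emph{branches} at a vertex $v$ are the components that remain when $v$ is removed from its tree.

\subsection{Borel asymptotic dimension}
Following \cite{CJMST}, $\asdim(X,\rho_G)\le d$ means that for each $r>0$ there is a Borel equivalence relation whose classes have uniformly bounded $\rho_G$-diameter, and such that each ball of radius $r$ meets at most $d+1$ classes. This notion is needed only for Theorem \ref{thm:asdim}.

\section{U-amenability and hyper-u-amenability}\label{sec:ua}

Let $E$ be a countable Borel equivalence relation on $X$. A \emph{field of measures} on $E$ is a Borel map $\lambda\colon E\to[0,1]$ such that $\lambda_x\coloneqq\lambda(x,\cdot)$ is a probability measure on $[x]_E$ for each $x$. Given a Borel graph $G\subseteq E$, the field is \emph{$(G,\eps)$-invariant} if $\|\lambda_x-\lambda_y\|_1\le\eps$ for all $(x,y)\in G$. We say that $G$ is \emph{u-amenable in $E$} if $E$ carries such a field for every $\eps>0$. This property obviously passes to Borel subgraphs of $G$.

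\begin{definition}[{\cite[Definitions 3.1 and 3.4]{NV}}]\label{def:ua}
A Borel graph $G$ is \emph{u-amenable} if it is u-amenable in $E_G$. The relation $E$ is \emph{hyper-u-amenable} if $E\setminus\Delta$ is an increasing union of a sequence of u-amenable Borel graphs.
\end{definition}

For graphs of bounded degree, a closely related notion was introduced by Elek and Tim\'ar \cite{ET}. A field of measures on $E_G\subseteq E$ extends by zero to one on $E$. Hence every hyper-u-amenable relation satisfies
\begin{equation}\label{eq:U}
E\setminus\Delta=\bigcup_nH_n\ \text{ for Borel graphs $H_1\subseteq H_2\subseteq\cdots$ that are u-amenable in $E$.}\tag{U}
\end{equation}
We work with \eqref{eq:U}, so we never have to move a measure into a component of a subgraph.

\subsection{Examples}
This subsection is not needed for Theorem \ref{thm:main}. The examples and their verification come from \cite[\S 3.1]{NV}, and are included so that the applications are complete.

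The relation $E$ is \emph{amenable} \cite{JKL} if there are fields of measures $\lambda^j$ on $E$ such that $\|\lambda^j_x-\lambda^j_y\|_1\to0$ whenever $xEy$. It is \emph{Borel bounded} \cite{BJ} if for each Borel $\varphi\colon X\to\bbN^\bbN$ there is a Borel $\psi\colon X\to\bbN^\bbN$ such that, whenever $xEy$, we have $\varphi(x)(n)\le\psi(x)(n)=\psi(y)(n)$ for all large $n$.

\begin{proposition}\label{prop:examples}
Condition \eqref{eq:U} holds in each of the following cases.
\begin{enumerate}[label=(\alph*)]
\item $E$ is measure-hyperfinite and is induced by a continuous action, with amenable stabilizers, of a countable group on a $\sigma$-compact Polish space.
\item $E$ is induced by a Borel action of a countable amenable group.
\item $E$ is amenable and Borel bounded.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\Gamma=\{g_0,g_1,\dots\}$ be the acting group, given in case (c) by \ref{F:FM}.

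In case (a), the action is topologically amenable by \cite{CFW} and \cite[Appendix A]{FKSV}. Thus, for each compact $K\subseteq X$, each $n$ and each $\eps>0$, there are probability measures $\mu_x$ on $\Gamma$, Borel in $x$, with
\[
\|g_i\cdot\mu_x-\mu_{g_ix}\|_1\le\eps\qquad(x\in K,\ i\le n).
\]
In case (b) the same holds for $K=X$, with every $\mu_x$ equal to the uniform measure on one F\o lner set. Let $K_n$ be compact sets increasing to $X$ in case (a), and let $K_n=X$ in case (b). Let $H_n$ join $x$ to $g_ix\ne x$ for $x\in K_n$ and $i\le n$. Take $\mu$ as above for $K=K_n$, and let $\lambda_x$ be the image of $\mu_x$ under $h\mapsto h^{-1}x$. Then $\lambda_x$ and $\lambda_{gx}$ are the images of $g\cdot\mu_x$ and $\mu_{gx}$ under the same map $h\mapsto h^{-1}gx$. So $\lambda$ is $(H_n,\eps)$-invariant.

In case (c), let $\varphi(x)(n)$ be the least $l$ such that $\|\lambda^j_x-\lambda^j_{g_ix}\|_1\le2^{-n}$ for all $j\ge l$ and $i\le n$, and let $\psi$ be given by Borel boundedness. Let $H_k$ join $x$ to $g_ix\neq x$ if $i\le k$ and $\varphi(x)(n)\le\psi(x)(n)=\psi(g_ix)(n)$ for all $n\ge k$. These graphs increase to $E\setminus\Delta$, and for $n\ge k$ the field $x\mapsto\lambda_x^{\psi(x)(n)}$ is $(H_k,2^{-n})$-invariant.
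\end{proof}

\section{Medians and quasi-kernels}\label{sec:medians}

\subsection{Medians}

\begin{lemma}\label{lem:median}
Let $T$ be an acyclic Borel graph and $\lambda$ a field of measures on $E_T$. There is a Borel map $m\colon X\to X$, with $m(y)\mathrel{E_T}y$ for all $y$, that has the following property. If $S\subseteq[x]_{E_T}$ is finite and $\|\lambda_y-\lambda_x\|_1<1/6$ for all $y\in S$, then $\bigcup_{y\in S}[x,m(y)]$ is a union of at most two geodesics starting at $x$.
\end{lemma}

\begin{proof}
Start at $y$. As long as some (necessarily unique) branch at the current vertex has $\lambda_y$-measure greater than $1/2$, take one step into that branch. This walk never backtracks, since the two sides of an edge cannot both have measure greater than $1/2$. It must stop, since otherwise the branches it enters would be sets of measure greater than $1/2$ decreasing to $\emptyset$. Let $m(y)$ be its endpoint. Every branch at $m(y)$ then has $\lambda_y$-measure at most $1/2$.

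Given $x$ and $S$, put $C(v)\coloneqq\{z\in[x]_{E_T}: v\in[x,z]\}$. The complement of $C(v)$ in the tree is empty or is a branch at $v$. So for $y\in S$ we have $\lambda_y(C(m(y)))\ge1/2$, and hence $\lambda_x(C(m(y)))>1/3$. If neither of $[x,v]$ and $[x,w]$ contains the other, then $C(v)$ and $C(w)$ are disjoint. Therefore the finite family $\{[x,m(y)]:y\in S\}$ has at most two members that are maximal under inclusion.
\end{proof}

\subsection{Quasi-kernels}
The next lemma is a case of \cite[Theorem 1.2]{Wang}. We include the proof, which is the induction of \cite{CL}.

\begin{lemma}\label{lem:kernel}
Let $\to$ be an irreflexive Borel relation on $X$ whose underlying graph has bounded degree. There is a Borel set $N\subseteq X$ such that no arrow joins two points of $N$, and every point of $X$ reaches $N$ by following at most two arrows.
\end{lemma}

\begin{proof}
By \ref{F:KST}, $X$ is partitioned into Borel sets $C_1,\dots,C_k$, none of which contains an arrow. We use induction on $k$. For $k=1$ take $N=X$. For $k>1$, let $Y$ be the set of points outside $C_k$ that send no arrow into $C_k$. The inductive hypothesis, applied to the restriction of $\to$ to $Y$, gives a set $N'\subseteq Y$. Put
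\[
N\coloneqq N'\cup\{c\in C_k: c\text{ sends no arrow into }N'\}.
\]
By construction no arrow joins two points of $N$. Points of $Y$ reach $N$ along at most two arrows, points of $C_k$ along at most one, and every other point sends an arrow into $C_k$.
\end{proof}

\subsection{Main criterion}

\begin{proposition}\label{prop:main}
Let $T$ be an acyclic Borel graph, and let $G\subseteq T$ be a Borel subgraph of bounded degree which is u-amenable in $E_T$. For every integer $r\ge1$ there is a Borel map $t\colon X\to X$ such that
\[
\rho_G(x,t(x))\le3r\quad\text{and}\quad|t(B_G(x,r))|\le16\qquad\text{for all }x\in X.
\]
\end{proposition}

\begin{proof}
Geodesics are taken in $T$, while distances $\rho$ and balls $B$ are taken in $G$. Choose a $(G,\frac1{25r})$-invariant field of measures $\lambda$ on $E_T$, so that $\|\lambda_y-\lambda_x\|_1<1/6$ for $y\in B(x,4r)$. Let $m$ be given by Lemma \ref{lem:median}, and define
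\[
u\to v\quad\iff\quad0<\rho(u,v)\le r\ \text{ and }\ v\in[u,m(v)].
\]
Let $N$ be given by Lemma \ref{lem:kernel}. For $y\in X$, let $p(y)$ be the last vertex of the geodesic from $y$ to $m(y)$ that lies in $B(y,r)$. Let $t(y)$ be a point of $N$ reached from $p(y)$ along at most two arrows, chosen in a Borel way. Then $\rho(y,t(y))\le3r$.

Fix $x\in X$. By Lemma \ref{lem:median}, the set
\[
W\coloneqq\bigcup_{v\in B(x,4r)}[x,m(v)]
\]
is a union of at most two geodesics starting at $x$. We make three observations.
\begin{enumerate}[label=(\roman*)]
\item \emph{If $y\in B(x,r)$, then $p(y)\in W$.} The geodesic from $y$ to $m(y)$ runs along $[y,x]\subseteq B(y,r)$ until it meets $[x,m(y)]$, and then stays in $[x,m(y)]$. So its last vertex in $B(y,r)$ lies in $[x,m(y)]\subseteq W$.

\item \emph{If $u\in W$, $u\to v$ and $v\in B(x,4r)$, then $v\in W$.} Indeed, by \eqref{eq:tripod},
\[
v\in[u,m(v)]\subseteq[x,u]\cup[x,m(v)]\subseteq W.
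\]

\item \emph{A path in $G$ of length at most $r$ contains at most two points of $N$.} If distinct vertices $u,v,w$ occur on the path in this order, then by \eqref{eq:tripod},
\[
v\in[u,w]\subseteq[u,m(v)]\cup[w,m(v)].
\]
So $u\to v$ or $w\to v$, and the three vertices are not all in $N$.
\end{enumerate}
For $y\in B(x,r)$ we have $p(y)\in B(x,2r)$, so the arrows leading from $p(y)$ to $t(y)$ stay in $B(x,4r)$. By (i) and (ii),
\[
t(B(x,r))\subseteq N\cap W\cap B(x,4r).
\]
The set $W\cap B(x,4r)$ is covered by two paths in $G$ of length at most $4r$, hence by eight of length at most $r$. By (iii), it contains at most $16$ points of $N$.
\end{proof}

\section{U-amenability and finite Borel asymptotic dimension}\label{sec:asdim}

We first recover the dimension bound \cite[Theorem 5.2]{NV}. It is not used afterwards.

\begin{theorem}\label{thm:asdim}
If $G$ is a u-amenable acyclic Borel graph of bounded degree, then $\asdim(X,\rho_G)\le1$.
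\end{theorem}

\begin{proof}
Apply Proposition \ref{prop:main} with $T=G$. The fibres of $t$ have diameter at most $6r$, and each ball of radius $r$ meets at most $16$ of them. Thus $\asdim(X,\rho_G)\le15$. For a locally finite Borel graph, a finite Borel asymptotic dimension equals the ordinary asymptotic dimension \cite[Theorem 1.1]{CJMST}, and the latter is at most $1$ for acyclic graphs.
\end{proof}

Since hyper-u-amenability implies \eqref{eq:U}, the next statement contains Theorem \ref{thm:main}.

\begin{theorem}\label{thm:hyperfinite}
A treeable countable Borel equivalence relation $E$ satisfying \eqref{eq:U} is hyperfinite.
\end{theorem}

\begin{proof}
Let $T$ be a treeing of $E$, and take $H_n$ as in \eqref{eq:U} and $g_i$ as in \ref{F:FM}. For $n\ge1$ put
\[
G_n\coloneqq\{(x,y)\in T\cap H_n: y=g_i^{\pm1}x\text{ for some }i\le n\}.
\]
These graphs have bounded degree, are u-amenable in $E$, and increase to $T$. Let $t_n$ be the map given by Proposition \ref{prop:main} for $G_n$ and $r=5^n$. Put $s_0\coloneqq\mathrm{id}$ and $s_n\coloneqq t_n\circ s_{n-1}$. As $\rho_{G_n}\le\rho_{G_k}$ for $k\le n$, we have
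\begin{equation}\label{eq:move}
\rho_{G_n}(x,s_{n-1}(x))\le3(5+\dots+5^{n-1})<\tfrac34\cdot5^n\qquad(x\in X,\ n\ge1).
\end{equation}
In particular, each $s_n$ is finite-to-one and preserves every $E$-class. The relations $F_n\coloneqq\{(x,y):s_n(x)=s_n(y)\}$ are therefore increasing Borel subequivalence relations of $E$ with finite classes, and $F\coloneqq\bigcup_nF_n$ is hyperfinite.

Let $x_0,\dots,x_{16}$ lie in one $E$-class. For large $n$ they all belong to $B_{G_n}(x_0,\frac14\cdot5^n)$. By \eqref{eq:move}, the points $s_{n-1}(x_i)$ then belong to $B_{G_n}(x_0,5^n)$, where $t_n$ takes at most $16$ values. So $s_n(x_i)=s_n(x_j)$ for some $i\ne j$. Hence each $E$-class contains at most $16$ classes of $F$, and $E$ is hyperfinite by \ref{F:JKL}.
\end{proof}

Combining this with Proposition \ref{prop:examples} gives the applications.

\begin{corollary}\label{cor:applications}
A treeable countable Borel equivalence relation satisfying (a), (b) or (c) of Proposition \ref{prop:examples} is hyperfinite. In particular, Corollary \ref{cor:intro} holds. \qed
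\end{corollary}

\begin{proof}[Proof of Theorem \ref{thm:free}]
Let $E$ be the orbit equivalence relation, and let $F\subseteq E$ be that of a free subgroup of finite index. Since the action is free, joining each point to its images under a free basis gives a treeing of $F$. As a subrelation of $E$, the relation $F$ is measure-hyperfinite, so it is hyperfinite by case (a) of Corollary \ref{cor:applications}. Each $E$-class contains finitely many $F$-classes, so $E$ is hyperfinite by \ref{F:JKL}.
\end{proof}

\begin{thebibliography}{CJMST23}

\bibitem[Ada90]{Adams}
S.~Adams, \emph{Trees and amenable equivalence relations}, Ergodic Theory Dynam. Systems \textbf{10} (1990), 1--14.

\bibitem[BJ07]{BJ}
C.~M. Boykin and S.~Jackson, \emph{Borel boundedness and the lattice rounding property}, Advances in Logic, Contemp. Math. 425, Amer. Math. Soc., 2007, 113--126.

\bibitem[CL74]{CL}
V.~Chv\'atal and L.~Lov\'asz, \emph{Every directed graph has a semi-kernel}, Hypergraph Seminar, Lecture Notes in Math. 411, Springer, 1974, 175.

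\bibitem[CJMST23]{CJMST}
C.~T. Conley, S.~Jackson, A.~S. Marks, B.~Seward and R.~D. Tucker-Drob, \emph{Borel asymptotic dimension and hyperfinite equivalence relations}, Duke Math. J. \textbf{172} (2023), 3175--3226.

\bibitem[CFW81]{CFW}
A.~Connes, J.~Feldman and B.~Weiss, \emph{An amenable equivalence relation is generated by a single transformation}, Ergodic Theory Dynam. Systems \textbf{1} (1981), 431--450.

\bibitem[ET24]{ET}
G.~Elek and \'A.~Tim\'ar, \emph{Uniform Borel amenability}, arXiv:2408.12565.

\bibitem[FM77]{FM}
J.~Feldman and C.~C. Moore, \emph{Ergodic equivalence relations, cohomology, and von Neumann algebras.~I}, Trans. Amer. Math. Soc. \textbf{234} (1977), 289--324.

\bibitem[FKSV21]{FKSV}
J.~R. Frisch, A.~S. Kechris, F.~Shinko and Z.~Vidny\'anszky, \emph{Realizations of countable Borel equivalence relations}, arXiv:2109.12486.

\bibitem[GH24]{GH}
J.~Greb\'ik and C.~Higgins, \emph{Complexity of finite Borel asymptotic dimension}, arXiv:2411.08797.

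\bibitem[JKL02]{JKL}
S.~Jackson, A.~S. Kechris and A.~Louveau, \emph{Countable Borel equivalence relations}, J. Math. Log. \textbf{2} (2002), 1--80.

\bibitem[Jor69]{Jordan}
C.~Jordan, \emph{Sur les assemblages de lignes}, J. Reine Angew. Math. \textbf{70} (1869), 185--190.

\bibitem[KST99]{KST}
A.~S. Kechris, S.~Solecki and S.~Todorcevic, \emph{Borel chromatic numbers}, Adv. Math. \textbf{141} (1999), 1--44.

\bibitem[NV25]{NV}
P.~Naryshkin and A.~Vaccaro, \emph{Hyper-u-amenablity and hyperfiniteness of treeable equivalence relations}, arXiv:2507.07891.

\bibitem[Wan25]{Wang}
R.~Wang, \emph{Borel kernels in Borel directed graphs}, arXiv:2509.01948.

\bibitem[Wei84]{Weiss}
B.~Weiss, \emph{Measurable dynamics}, Conference in Modern Analysis and Probability, Contemp. Math. 26, Amer. Math. Soc., 1984, 395--421.

\end{thebibliography}

\end{document}
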